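\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}

\title{On the distribution of the index in the GUE at all scales via a Hermite weight with a jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$ and uniformly in $0\le k\le N$, the probability that an $N\times N$ GUE matrix has exactly $k$ eigenvalues above a given point of the bulk. A single explicit formula covers Gaussian fluctuations, moderate and large deviations, and positive-definiteness. We also deduce the prefactor in the large deviations of the index for the GOE and the GSE. The proof deforms the Hermite weight by a jump and integrates a differential identity whose asymptotics are uniform in the size of the jump.
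\end{abstract}

\section{Introduction and main results}

Let $M_N$ be an $N\times N$ Hermitian matrix with density proportional to $\exp(-N\,\mathrm{Tr}\,M_N^2)$, that is, a matrix from the \emph{Gaussian Unitary Ensemble} (GUE). For large $N$ its eigenvalues fill $[-\sqrt2,\sqrt2]$. Given $|t|<\sqrt2$, let $\cN_t$ be the number of eigenvalues larger than $t$, and put
\[
p_N(k)=\mathbb P(\cN_t=k),\qquad 0\le k\le N .
\]
The variable $\cN_0$ is called the \emph{index}. It serves as a model for the number of stable directions of a random high-dimensional landscape \cite{CGG,MNSV}.

Majumdar, Nadal, Scardicchio and Vivo \cite{MNSV} found by Coulomb gas methods that $p_N(k)\approx e^{-N^2\Phi(k/N)}$, where $\Phi$ has a logarithmic singularity at its minimum; see \cite{PC} for $t\neq0$. At order $N^2$ this is a consequence of the large deviation principle of Ben Arous and Guionnet \cite{BAG}. Finer information is available in three separate ranges.

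Near the mean, $\cN_t$ satisfies central and local limit theorems \cite{Gus,FL}, and the Fisher--Hartwig asymptotics of Its and Krasovsky \cite{IK} reach deviations of order $\log N$. (Tail asymptotics on this scale were recently proved for all circular $\beta$-ensembles in \cite{CMNN}.) At the extreme $k=N$ one has the probability of positive-definiteness, obtained to leading order by Dean and Majumdar \cite{DM}, and with its constant by Borot, Eynard, Majumdar and Nadal \cite{BEMN} and by Dea\~no and Simm \cite{DS}. When $k/N$ stays away from $0$, $1$ and the typical value, the theorem of Borot and Guionnet \cite{BG} yields an expansion whose coefficients are defined through interpolation integrals. Charlier and Dea\~no \cite{CD} studied the generating function of $\cN_t$ and found its leading term in this last regime.

To our knowledge, the prefactor in the third range has not been evaluated, and no asymptotic equivalent of $p_N(k)$ is known in between the three ranges. We give a formula that holds for every $k$.

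To state it, we introduce a real parameter $c$ and set
\[
R(x)=(x-t)(x^2-2)+c,\qquad Q(x)=\frac{R(x)}{x-t},\qquad \sigma=\sqrt{2-t^2}.
\]
Let $x_-<t<x_+$ be the critical points of $R$, and let $c_\pm$ be the value of $c$ for which $R(x_\pm)=0$. For $c_-<c<c_+$ the cubic $R$ has real zeros $e_1<e_2<e_3$, and $e_2-t$ has the sign of $c$. With $I=\{x>t:Q(x)<0\}$, define
\begin{equation}\label{periods}
\begin{gathered}
\kappa(c)=\frac1\pi\int_I\sqrt{-Q}\,dx,\qquad
\omega(c)=2\int_t^{e_2}\sqrt{Q}\,dx,\\
K(c)=\int_I\frac{dx}{\sqrt{(t-x)R(x)}},\qquad
D(c)=c^2\Big(1-\frac c{c_+}\Big)\Big(1-\frac c{c_-}\Big),
\end{gathered}
\end{equation}
extended by continuity to $c_\pm$, with $K(0)=\infty$. The function $\kappa$ decreases from $1$ to $0$, so we may regard all these quantities as functions of $\kappa$. The typical value of $\cN_t/N$ is $\kappa_0=\kappa(0)$, and the rate function is
\[
\Phi(\kappa)=\int_\kappa^{\kappa_0}\omega\,d\kappa' .
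\]
Finally, with $G$ the Barnes function and $\zeta$ the Riemann zeta function, let
\[
g(z)=\frac{G(1+z)\,e^{3z^2/4}}{z^{z^2/2}(2\pi)^{z/2}},\qquad
A=e^{-2\zeta'(-1)}\left(\frac{\sigma^2\omega^2\kappa(1-\kappa)}{\pi^2D}\right)^{1/12}.
\]
Then $g(0)=1$, and $g(z)\sim e^{\zeta'(-1)}z^{-1/12}$ as $z\to\infty$ with $\Re z\ge0$ \cite[\S5.17]{DLMF}. The function $A$ extends to a positive continuous function on $[c_-,c_+]$. Our main result is the following.

\begin{theorem}\label{Th1}
As $N\to\infty$, uniformly in $0\le k\le N$ and in $t$ in compact subsets of $(-\sqrt2,\sqrt2)$,
\begin{equation}\label{main}
p_N(k)\sim N^{1/6}g(k)\,g(N-k)\Big|g\Big(\frac{iN\omega}{2\pi}\Big)\Big|^2
A\,\sqrt{\frac{\pi}{\min\{\sigma K,\log N\}}}\;e^{-N^2\Phi},
\end{equation}
where $\omega,K,A,\Phi$ are evaluated at $\kappa=k/N$. In particular, if $k$, $N-k$ and $N|\omega|$ all tend to infinity, then
\begin{equation}\label{generic}
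p_N(k)\sim B\,N^{-1/6}e^{-N^2\Phi},\qquad
B=e^{2\zeta'(-1)}\Big(\frac{4\sigma^2}{D}\Big)^{1/12}\sqrt{\frac\pi{\sigma K}} .
\end{equation}
\end{theorem}

For $t=0$ and $k=0$ we have $\sigma K=\pi$ and $D/\kappa=32\sqrt3/9$. The prefactor in \eqref{main} becomes $3^{1/8}2^{-1/6}e^{\zeta'(-1)}N^{-1/12}$, in agreement with \cite{BEMN,DS}. For $x=k-N\kappa_0$ with $\log N\le|x|=o(N)$, the theorem gives
$\log p_N(k)\sim-\pi^2x^2/\log(N/|x|)$, which confirms the prediction of \cite{MNSV} in the moderate deviation range. As an illustration, for $t=0$, $N=4$ and $k=1$ the exact probability is $\frac14-\frac{4}{3\pi^2}=0.1149\ldots$, and \eqref{generic} gives about $0.115$.

For the orthogonal and symplectic ensembles we obtain the large deviation regime. We do not prove an analogue of the uniformity in Theorem \ref{Th1}.

\begin{theorem}\label{Th2}
Let $t=0$, and let $p^{(1)}_N(k)$ and $p_N^{(4)}(k)$ be the probabilities of exactly $k$ positive eigenvalues in the GOE and the GSE. Uniformly for $\kappa=k/N$ in compact subsets of $(0,\frac12)$,
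\[
p^{(1)}_N(k)\sim\sqrt{\frac{B(\kappa)}{\Theta(\kappa)}}\;N^{-1/12}
\exp\Big(-\frac{(2N-1)^2}{8}\,\Phi\Big(\frac{2k-1}{2N-1}\Big)\Big),
\]
and $p^{(4)}_N(k)\sim p^{(1)}_{2N+1}(2k+1)$. Here
\[
\Theta(\kappa)=e^{-\Phi(\kappa)/4}\sum_{d\in\mathbb Z+1/2}
\exp\Big(-\frac{\Phi''(\kappa)}2\Big(d-\frac\kappa2\Big)^2-\frac{\Phi'(\kappa)}2\Big(d-\frac\kappa2\Big)\Big).
\]
\end{theorem}

For deviations of order $\log N$ we use a device of \cite{DS}, which goes back to Bleher and Its \cite{BI}: join the weight of interest to a classical one and integrate the logarithmic derivative of the partition function. Our deformation is
\begin{equation}\label{Z}
Z_N(v)=\int_{\mathbb R^N}\prod_{i<j}(x_i-x_j)^2\prod_{j=1}^N e^{-Nx_j^2-v\mathbf 1_{\{x_j>t\}}}\,dx_j .
\end{equation}
It is the GUE at $v=0$ and confines the eigenvalues to a half-line as $v\to\pm\infty$. If $\mathbb P_v$ is the corresponding probability measure, then for every real $v$
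\begin{equation}\label{tilt}
p_N(k)=\mathbb P_v(\cN_t=k)\,\exp\Big(kv+\int_0^v\frac{Z_N'(u)}{Z_N(u)}\,du\Big).
\end{equation}
The proof has three steps.
\begin{enumerate}
\item We express $Z_N'/Z_N$ through $N$ numbers $\ell_j$, which are attached to a single second order differential equation.
\item We find asymptotics of the $\ell_j$ that are uniform in $j$ and have summable errors.
\item We integrate in \eqref{tilt}, and match the resulting formulas across the regimes.
\end{enumerate}

\section{Proof of Theorem \ref{Th1}}

Let $\varphi_0,\varphi_1,\dots$ be the orthonormal Hermite functions for the weight $e^{-Nx^2}$. The matrix $\mathsf O=\big(\int_t^\infty\varphi_m\varphi_n\,dx\big)_{m,n=0}^{N-1}$ has its spectrum in $(0,1)$. We write its eigenvalues as $f(\ell_1),\dots,f(\ell_N)$, where $f(u)=1/(1+e^{-u})$, and set $M(u)=\#\{j:\ell_j>u\}$.

\begin{lemma}\label{lem:def}
Under $\mathbb P_v$, the variable $\cN_t$ is distributed as a sum of independent Bernoulli variables with parameters $f(\ell_j-v)$. Moreover,
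\begin{equation}\label{defeq}
\frac{Z_N'(v)}{Z_N(v)}=-\sum_{j=1}^N f(\ell_j-v)=-(M*f')(v).
\end{equation}
\end{lemma}

\begin{proof}
Andr\'eief's identity gives
\[
\frac{Z_N(v)}{Z_N(0)}=\det\big(1-\mathsf O+e^{-v}\mathsf O\big)=\prod_{j}\frac{1+e^{\ell_j-v}}{1+e^{\ell_j}} .
\]
Both claims follow, since $f'$ is even and $\mathbb E_v\,e^{-s\cN_t}=Z_N(v+s)/Z_N(v)$.
\end{proof}

\begin{remark}
That $\mathsf O$ commutes with a differential operator is due to Gr\"unbaum \cite{Gru}. For the sine kernel, the use of such an operator to estimate eigenvalues, which are then summed, goes back to Slepian \cite{Sle} and to des Cloizeaux and Mehta \cite{dCM}. The counting problem for that kernel was studied by Dyson \cite{Dys}, and its generating function by Bothner, Deift, Its and Krasovsky \cite{BDIK}. The shape of $B$ is the one expected from the genus one free energy of two-cut models \cite{Ake}.
\end{remark}

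The first approximation to $\ell_j$ is $L(j-\frac12)$, where
\[
L(n)=N\omega\big|_{\kappa=n/N},\qquad h(n)=-L'(n),\qquad 0\le n\le N .
\]
We likewise write $D(n)$ for $D$ at $\kappa=n/N$. Let $n_N$ be the inverse of the decreasing function $L$, extended by constants to $\mathbb R$. Then
\begin{equation}\label{Phi}
N^2\Phi(k/N)=\int_k^{N\kappa_0}L(n)\,dn=\int_0^{L(k)}\big(n_N(u)-k\big)\,du .
\end{equation}
The corrections involve the following functions, where $\nu=u/2\pi$:
\begin{gather*}
\gamma(u)=\frac1\pi\Im\log\Gamma(\tfrac12+i\nu),\qquad
\gamma_0(u)=\frac{\nu\log|\nu|-\nu}\pi,\qquad \delta=\gamma-\gamma_0,\\
\varepsilon(n)=\log\Gamma(n+\tfrac12)-n\log n+n-\tfrac12\log2\pi .
\end{gather*}
By Stirling's formula, $\delta(u)=O(1/|u|)$ and $\varepsilon(n)=-1/(24n)+O(n^{-3})$ at infinity. The next result is proved in Section \ref{sec3}. From now on, all estimates are locally uniform in $t$.

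\begin{proposition}\label{prop}
The $\ell_j$ can be numbered so that the following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] Uniformly in $1\le j\le N$, we have $n_N(\ell_j)+\delta(\ell_j)=j-\frac12+o(1)$.
\item[(b)] For fixed $j$, we have $\ell_j=L(j-\frac12)+\varepsilon(j-\frac12)+o(1)$.
\item[(c)] If $k<k'$, and both $k$ and $L(k')$ exceed a suitable constant, then
\[
\sum_{k<j\le k'}\ell_j=\int_k^{k'}L\,dn+\frac1{24}\Big[h-\log D\Big]_k^{k'}+O\Big(\frac1k+\frac1{L(k')}\Big).
\]
\end{itemize}
\end{proposition}

We also use three expansions, which follow from Lemma \ref{lem:eq} below:
\begin{align}
n_N(u)&=N\kappa_0-s_Nu+\gamma_0(u)+O(u^2/N), && u\in\mathbb R,\label{e1}\\
n_N(v+s)&=n_N(v)-s/h+O(s^2/v), && 1\le v=o(N),\ s\in\mathbb R,\label{e2}\\
L(n)&=L(0)-s_N'n+n\log n+O(n^2/N), && n=o(N).\label{e3}
\end{align}
Here $s_N=\frac1{2\pi^2}\log N+O(1)$, the number $s_N'$ does not depend on $n$, and in \eqref{e2} we have $h=h(n_N(v))$ and $1/h=\frac1{2\pi^2}\log(N/v)+O(1)$.

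By the symmetry $x\mapsto-x$ we may assume that $k\le N\kappa_0$. We always take
\[
v=L(k)\ge0 .
\]
Let $r_N(k)$ be the logarithm of the ratio of the two sides of \eqref{main}. It suffices to show that $r_N(k)\to0$ along every sequence $k=k_N$, $t=t_N$. We may pass to subsequences freely.

\medskip\noindent\emph{Preliminaries.} By (a), the function $E=M-n_N$ is uniformly bounded. We claim that if $v=o(N)$, then
\begin{equation}\label{weak}
E(v+\cdot)-\delta(v+\cdot)\to0\quad\text{weakly on bounded intervals.}
\end{equation}
Indeed, within bounded distance of $v$ the slope of $n_N$ tends to $-\infty$. By (a), consecutive $\ell_j$ are therefore at distance $o(1)$, and $n_N(\ell_{j+1})-n_N(\ell_j)=1+o(1)$. On $(\ell_{j+1},\ell_j)$ we have $M=j$, and $n_N$ is affine up to $o(1)$ by \eqref{e1} or \eqref{e2}. So $E-\delta$ runs linearly from $-\frac12$ to $\frac12$ on this interval, up to $o(1)$. This proves \eqref{weak}.

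Still for $v=o(N)$, the boundedness of $E$ and \eqref{e1}, \eqref{e2} show that under $\mathbb P_v$ the mean and variance of $\cN_t$ are
\[
(M*f')(v)=k+O(1),\qquad -(M*f'')(v)=\frac1{2\pi^2}\log\frac N{1+v}+O(1).
\]
Sums of independent Bernoulli variables with diverging variance obey the local central limit theorem \cite{Ben}. Hence
\begin{equation}\label{llt}
\mathbb P_v(\cN_t=k)\sim\Big(\frac{\pi}{\log(N/(1+v))}\Big)^{1/2}.
\end{equation}

\medskip\noindent\emph{Bounded $v$.} Convolution with $f'$ fixes affine functions. By \eqref{e1} and \eqref{weak}, locally uniformly in $u$,
\[
(M*f')(u)=n_N(u)+(\gamma*f')(u)-\gamma_0(u)+o(1).
\]
We insert this in \eqref{defeq} and integrate, using \eqref{Phi} and Lemma \ref{lem:barnes}. With $\nu=v/2\pi$ the result is
\[
kv+\int_0^v\frac{Z_N'}{Z_N}\,du=-N^2\Phi+\log|G(1+i\nu)|^2+\nu^2\log\nu-\tfrac32\nu^2+o(1).
\]
The three terms containing $\nu$ add up to $\log|g(i\nu)|^2$. In this regime $N^{1/6}g(k)g(N-k)A\to1$ and $\min\{\sigma K,\log N\}\sim\log N$. So \eqref{tilt} and \eqref{llt} give $r_N(k)\to0$.

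\medskip\noindent\emph{Large $v$ and large $k$.} By Lemma \ref{lem:def}, for a number $C_N$ independent of $k$,
\begin{equation}\label{sigma}
\log p_N(k)=C_N+\sum_{j\le k}\ell_j+\log\Sigma_k ,
\end{equation}
where $\Sigma_k$ is the constant term in $z$ of
\begin{equation}\label{prod}
\prod_{j\le k}\big(1+z^{-1}e^{v-\ell_j}\big)\prod_{j>k}\big(1+ze^{\ell_j-v}\big).
\end{equation}
We claim that whenever $v\to\infty$, with $h=h(k)$,
\begin{equation}\label{euler}
\Sigma_k\sim\prod_{m\ge1}(1-e^{-mh})^{-1}.
\end{equation}

Suppose first that $v/N$ is bounded below, so that along a subsequence $h\to h_\infty\in(0,\infty]$. By (a), $\ell_{k+i}-v\to-(i-\frac12)h_\infty$ for each fixed $i$. Also, $|\ell_j-v|$ is at least a constant multiple of $|j-k-\frac12|$ for all $j$. Dominated convergence and Jacobi's triple product identity give \eqref{euler}. This argument includes bounded $k$, where $\Sigma_k\to1$.

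Suppose next that $v=o(N)$, so that $h\to0$. By (a), $\ell_j>v$ exactly when $j\le k$. Therefore $\Sigma_k=e^{X}\,\mathbb P_v(\cN_t=k)$, where $e^X$ is the value of \eqref{prod} at $z=1$:
\[
X=\sum_j\log\big(1+e^{-|\ell_j-v|}\big)=\int_{\mathbb R}M(v+s)\chi(s)\,ds,\qquad \chi=f-\mathbf 1_{(0,\infty)} .
\]
We have $\int\chi=0$ and $\int s\chi(s)\,ds=-\pi^2/6$. So \eqref{e2} and \eqref{weak} give $X=\pi^2/(6h)+o(1)$. With \eqref{llt} we get $\Sigma_k\sim\sqrt{h/2\pi}\,e^{\pi^2/(6h)}$, which is the classical asymptotics of the product in \eqref{euler} as $h\to0$. The claim follows.

Write $\eta(z)=z^{1/24}\prod_{m\ge1}(1-z^m)$. Combining \eqref{sigma}, \eqref{euler} and (c), we see that the quantity
\[
\log p_N(k)+N^2\Phi(k/N)+\tfrac1{24}\log D+\log\eta(e^{-h})
\]
takes the same value, up to $o(1)$, along any two sequences with $k\to\infty$ and $v\to\infty$. By \eqref{eta} below, its last two terms equal $-\log B$ plus a constant depending only on $t$. Along such sequences the right-hand sides of \eqref{main} and \eqref{generic} are equivalent. Hence $r_N(k)-r_N(k')\to0$ for any two of them.

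By the case of bounded $v$ and a diagonal argument, there is one such sequence $k'$, with $L(k')\to\infty$ slowly, for which $r_N(k')\to0$. Thus $r_N(k)\to0$ whenever $k\to\infty$ and $v\to\infty$.

\medskip\noindent\emph{Bounded $k$.} Fix $k\ge1$. By \eqref{sigma} and \eqref{euler}, $p_N(k)/p_N(k-1)\sim e^{\ell_k}$. By (b) and \eqref{e3},
\begin{align*}
\ell_k-\int_{k-1}^kL\,dn
&=\log\Gamma(k)+k-\tfrac12-\tfrac12\log2\pi-\int_{k-1}^kn\log n\,dn+o(1)\\
&=\log\frac{g(k)}{g(k-1)}+o(1).
\end{align*}
Apart from $g(k)$ and $e^{-N^2\Phi}$, the factors in \eqref{main} change by $1+o(1)$ from $k-1$ to $k$. So $r_N(k)-r_N(k-1)\to0$ for every fixed $k$. It follows that $r_N(k)-r_N(k')\to0$ for some sequence $k'\to\infty$ that grows slowly enough. The previous case gives $r_N(k')\to0$, and Theorem \ref{Th1} is proved. \qed

\section{Uniform asymptotics for the numbers $\ell_j$}\label{sec3}

\subsection{Equilibrium measure}

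For $c_-<c<c_+$ let $q=\sqrt Q$ be the branch in the upper half-plane $\mathbb H$ with $q=x-1/x+O(x^{-2})$. On the real line we use boundary values from $\mathbb H$. The density $\rho=\pi^{-1}\sqrt{(-Q)_+}$ is supported on two bands, which contain $x_-$ and $x_+$ and are separated by the gap between $t$ and $e_2$. Let $\widetilde K$ be the integral of $|(x-t)R|^{-1/2}$ over this gap.

\begin{lemma}\label{lem:eq}
\begin{itemize}
\item[(i)] We have $\Im q>0$ in $\mathbb H$, and $\rho$ is a probability density. It minimizes $\int x^2d\mu-\iint\log|x-y|\,d\mu\,d\mu$ among probability measures with $\mu((t,\infty))=\kappa$. The minimum exceeds its value at $\kappa_0$ by $\Phi(\kappa)$.
\item[(ii)] We have $\kappa'=-K/2\pi$ and $\omega'=\widetilde K$, so that $h=2\pi\widetilde K/K$. For a constant $C_t>0$,
\begin{equation}\label{eta}
\eta(e^{-h})^{24}=C_t\,K^{12}D .
\end{equation}
\item[(iii)] Near $c=0$, the function $\omega$ is analytic with $\omega'(0)=\pi/\sigma$, and $\kappa-\frac{1}{2\pi^2}\omega\log|\omega|$ is an analytic function of $\omega$. In particular $\sigma K=\log(1/|c|)+O(1)$.
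\item[(iv)] Near $c=c_+$, the function $\kappa$ is analytic with a simple zero, and $\omega-\kappa\log\kappa$ is an analytic function of $\kappa$. The symmetric statement holds at $c_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $e_1<t<e_3$, the argument of $Q=\prod_i(x-e_i)/(x-t)$ lies in $(0,2\pi)$ on $\mathbb H$. So $\Im q>0$. Cauchy's formula gives $q(x)=x-\int\rho(s)(x-s)^{-1}ds$, and hence $\int\rho=1$. The function $U(x)=x^2-2\int\log|x-s|\rho(s)\,ds$ has derivative $2\Re q$. On each side of $t$ it therefore attains its minimum exactly on the band, which is the variational condition. The derivative of the minimal energy in $\kappa$ is $U(x_+)-U(x_-)=-\omega$. This proves (i).

With paths in $\mathbb H$, we have
\begin{equation}\label{contour}
\kappa=\frac1\pi\Im\int_t^{+\infty}q\,dx,\qquad \omega=-2\Re\int_{x_-}^{x_+}q\,dx .
\end{equation}
Also $\partial_cq=1/(2Y)$, where $Y=(x-t)q$ and $Y^2=(x-t)R$. This gives $\kappa'$ and $\omega'$. The periods of $dx/Y$ are generated by $2iK$ and $2\widetilde K$, and the discriminant of the quartic $Y^2$ is $27c^2(c_+-c)(c-c_-)$. So \eqref{eta} is Jacobi's product formula for the discriminant of an elliptic curve.

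By \eqref{contour}, $\omega$ is analytic at $c=0$, and half a residue at $x=t$ gives $\omega'(0)$. The modular transformation of $\eta$ turns \eqref{eta} into $\eta(e^{-4\pi^2/h})^{24}=C_t\widetilde K^{12}D$. As $\eta(z)^{24}=z+O(z^2)$, the function $e^{-4\pi^2/h}$ is analytic at $c=0$ with a double zero. Integrating $d\kappa/d\omega=-1/h$ gives (iii).

By Cauchy's theorem, $K$ is also the integral of $1/|Y|$ over the left band. It is therefore analytic and positive at $c_+$. By \eqref{eta}, $e^{-h}$ is analytic there with a simple zero. Integrating $d\omega/d\kappa=-h$ gives (iv).
\end{proof}

\subsection{The differential equation}

Consider the equation
\begin{equation}\label{ode}
\big((x-t)u'\big)'=N^2R(x)\,u .
\end{equation}
The bracket $[u_1,u_2]=(x-t)(u_1u_2'-u_1'u_2)$ of two solutions is constant. Let $u_0$ be the entire solution with $u_0(t)=1$.

Let $H=-\partial_x^2+N^2(x^2-2)$, so that $H\varphi_n=N(2n+1-2N)\varphi_n$. Then \eqref{ode} reads $Tu=-N^2cu$, where $T=\frac12\big((x-t)H+H(x-t)\big)$. In the basis $(\varphi_n)$ the operator $T$ is tridiagonal, with
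\[
T_{n,n+1}=\sqrt{2N(n+1)}\,(n+1-N).
\]
This entry vanishes only for $n=N-1$. So $T$ preserves the span of $\varphi_0,\dots,\varphi_{N-1}$ and has simple spectrum there. We obtain $N$ distinct real values $c_j$ for which $u_0$ lies in that span.

These $N$ functions are mutually orthogonal on $(t,\infty)$, because their brackets vanish at $t$ and at infinity. Hence they diagonalize $\mathsf O$, and
\begin{equation}\label{odds}
e^{\ell_j}=\int_t^\infty u_0^2\,dx\Big/\int_{-\infty}^tu_0^2\,dx\qquad\text{at }c=c_j .
\end{equation}
Multiplying \eqref{ode} by $u_0$ and integrating over each half-line shows that $R$ is negative somewhere on $(t,\infty)$ and positive somewhere on $(-\infty,t)$. Thus $c_-<c_j<c_+$.

By the standard theory of irregular singular points \cite{Was}, equation \eqref{ode} has a solution
\[
y\sim x^{-N-1}e^{Nx^2/2},\qquad x\to\infty\text{ in }\overline{\mathbb H},
\]
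and solutions $u_\pm\sim x^{N-1}e^{-Nx^2/2}$ as $x\to\pm\infty$. All three depend analytically on $c$, and the asymptotics are locally uniform in $c$. For real $c$ define
\[
J=[u_0,y],\qquad F_\pm=[\Re y,\Im y]\quad\text{on the half-line }\pm(x-t)>0 .
\]
Near $t$, the difference $y-Ju_0\log(x-t)$ is holomorphic. We also put $w=(x-t)^{1/2}y$, which solves
\begin{equation}\label{normal}
w''=\Big(N^2Q-\frac1{4(x-t)^2}\Big)w .
\end{equation}

\begin{lemma}\label{lem:exact}
Let $N$ be large. For $c_-<c<c_+$ we have $F_+>0>F_-$ and $J\ne0$. A continuous branch of $\arg J$ takes each value in $\pi\mathbb Z$ at most once. At $c=c_j$, the number $J$ is real and $e^{\ell_j}=-F_-/F_+$.
\end{lemma}

\begin{proof}
On the ray $x=x_\pm+is$, $s\ge0$, we have
\[
\Re Q\le\max\{Q(x_\pm),x_\pm^2-2\}-s^2<-s^2,\qquad \Re(x-t)^{-2}\ge-s^2(x_\pm-t)^{-4}.
\]
So $W(s)=w(x_\pm+is)$ solves $W''=pW$ with $\Re p>0$. Since $W$ decays,
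\[
\pm F_\pm=\Im(\bar ww')(x_\pm)=-\Re(\overline WW')(0)=\int_0^\infty\big(|W'|^2+|W|^2\Re p\big)\,ds>0 .
\]

On each half-line, $V=\Im y$ is a solution that is $o(|y|)$ at infinity. It is therefore a multiple of $u_\pm$, and both $V$ and $\partial_cV$ decay. Suppose that $J$ is real at some $c$. Then $V$ is regular at $t$, so $V=\alpha_\pm u_0$ on the two half-lines, and $F_\pm=-\alpha_\pm J$. In particular $J\neq0$.

Differentiating \eqref{ode} in $c$ gives $[V,\partial_cV]'=N^2V^2$. As $x\to t\pm0$, the bracket $[V,\partial_cV]$ tends to $\alpha_\pm\,\partial_c\Im J$. Integrating over each half-line yields
\[
\partial_c\arg J=\frac{N^2F_+}{J^2}\int_t^\infty u_0^2\,dx=-\frac{N^2F_-}{J^2}\int_{-\infty}^tu_0^2\,dx>0 .
\]
This proves the statement on $\arg J$. At $c=c_j$ the function $u_0$ is a real multiple of $u_+$, and $[u_+,y]=2N$. So $J$ is real, and \eqref{odds} gives the last claim.
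\end{proof}

\subsection{WKB analysis}

Define
\begin{equation}\label{q1}
q_1=\frac{Q''}{8q^3}-\frac{5Q'^2}{32q^5}-\frac1{8(x-t)^2q},\qquad P=Nq+\frac{q_1}N .
\end{equation}
Let $S$ and $S_1$ be the primitives of $q$ and $q_1$ in $\mathbb H$ with $S=x^2/2-\log x+o(1)$ and $S_1=o(1)$ at infinity. Both are real on $(e_3,\infty)$. Put
\[
w_0=(P/N)^{-1/2}e^{NS+S_1/N},\qquad
d(x)=\operatorname{dist}\big(x,\{e_1,e_2,e_3,t\}\big),\qquad \Omega=N|q|d .
\]

\begin{lemma}\label{lem:wkb}
At every $x\in\overline{\mathbb H}$ where $\Omega(x)$ exceeds an absolute constant,
\[
w=w_0\big(1+O(\Omega^{-3})\big),\qquad \frac{w'}w=P-\frac{P'}{2P}+O\big(|P|\,\Omega^{-3}\big).
\]
Moreover $S_1/N=O(\Omega^{-1})$, $P=Nq\,(1+O(\Omega^{-2}))$ and $P'/P^2=O(\Omega^{-1})$. The implied constants are absolute.
\end{lemma}

\begin{proof}
The $m$-th derivative of $\log q$ is $O(d^{-m})$. So $q_1=O(1/(|q|d^2))$, and each derivative costs a factor $1/d$. The function $q_1$ is chosen so that $2qq_1=-\frac14(x-t)^{-2}-q^{1/2}(q^{-1/2})''$. Hence \eqref{normal} becomes $w''=(w_0''/w_0+r)w$, with
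\[
r=-\frac{q_1^2}{N^2}-P^{1/2}(P^{-1/2})''+q^{1/2}(q^{-1/2})''=O(d^{-2}\Omega^{-2}).
\]

Consider the ray $\xi=x+is$, $s\ge0$, and put $\tau=1+s/d(x)$. The distances from $\xi$ to the real points $e_i$ increase with $s$, while $|\xi-t|\le\tau|x-t|$ and $d(\xi)\ge\tau d(x)/\sqrt2$. So $\Omega(\xi)\ge\Omega(x)\sqrt{\tau/2}$, and
\[
\int_0^\infty\frac{ds}{d(\xi)\,\Omega(\xi)^m}=O\big(\Omega(x)^{-m}\big),\qquad m=1,3 .
\]
Along the ray this gives $\int|q_1|\,ds/N=O(\Omega^{-1})$ and $\int|r/P|\,ds=O(\Omega^{-3})$. Since $\Im q\ge0$, it also shows that $\exp(2\int_x^\xi P)$ is bounded. The Volterra equation
\[
\mu(x)=1+\int_x^{x+i\infty}\frac{e^{2\int_x^\xi P}-1}{2P(\xi)}\,r(\xi)\mu(\xi)\,d\xi
\]
can thus be solved by iteration, with $\mu=1+O(\Omega^{-3})$ and $\mu'=O(|P|\Omega^{-3})$. The function $w_0\mu$ solves \eqref{normal} and has the same decaying asymptotics as $w$ along the ray. So it equals $w$.
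\end{proof}

For $c\ne0$ let $x_1$ be the midpoint of the gap. In analogy with \eqref{contour}, define
\[
\kappa_1=\frac1\pi\Im\int_{x_1}^{+\infty}q_1\,dx,\qquad \omega_1=-2\Re\int_{x_-}^{x_+}q_1\,dx .
\]

\begin{lemma}\label{lem:phase}
If $N|c|$ exceeds a suitable constant, then $\kappa_1=O(1/|c|)$ and
\begin{equation}\label{ph1}
\arg J\equiv-\pi\big(N\kappa+\kappa_1/N+\tfrac12\big)+O\big((N|c|)^{-3}\big)\pmod\pi .
\end{equation}
Uniformly in $c\in(c_-,c_+)$,
\begin{equation}\label{ph2}
\arg J\equiv-\pi\big(N\kappa+\delta(N\omega)+\tfrac12\big)+o(1)\pmod\pi .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega(x_1)\asymp N|c|$, and $P$ is real on the gap, with the sign of $-c$. By \eqref{ode}, $u_0$ is positive on the gap and grows away from $t$. So $-u_0'/u_0$ has the same sign as $P$ at $x_1$. In
\[
J=(x_1-t)\,u_0\,y\,\big(y'/y-u_0'/u_0\big)\big|_{x=x_1}
\]
there is then no cancellation in the last factor. By Lemma \ref{lem:wkb}, its argument is $O(\Omega^{-3})$ modulo $\pi$. Since $(x_1-t)P<0$ and $\Im(NS+S_1/N)(x_1)=-\pi(N\kappa+\kappa_1/N)$, we get \eqref{ph1}. This implies \eqref{ph2} when $N|c|\to\infty$.

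It remains to treat sequences with $N\omega\to2\pi\nu$, that is, $Nc\to2\sigma\nu$. Put $x=t+is/(2N\sigma)$. Then \eqref{ode} converges to $(su')'=(s/4+i\nu)u$, and $\Omega$ is at least a constant multiple of $s$ for $s\ge1$. We have $\Im S(t)=-\pi\kappa$, and
\[
N\big(S(t)-S(x)\big)\to\int_0^s\Big(\frac14+\frac{i\nu}{s'}\Big)^{1/2}ds'
=\frac s2+i\nu\log s-i\nu\log(i\nu)+i\nu+o(1),
\]
where the last expansion is for $s\to\infty$.

Divide $y$ by a suitable positive constant and by $-i\exp\big(-i\pi(N\kappa-\gamma_0(2\pi\nu))\big)$. Lemma \ref{lem:wkb} bounds the resulting function and its derivative at a fixed large $s$. It also shows that every subsequential limit is asymptotic to $s^{-1/2-i\nu}e^{-s/2}$ as $s\to\infty$. The limit is therefore $e^{-s/2}U(\frac12+i\nu,1,s)$, with $U$ Kummer's function. Its coefficient of $\log s$ at $s=0$ is $-1/\Gamma(\frac12+i\nu)$ \cite[\S13.2]{DLMF}. The rescaled $u_0$ converges as well, and hence so does the bracket $J$. This gives \eqref{ph2}.
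\end{proof}

\begin{lemma}\label{lem:flux}
Let $m=N\min\{\kappa,1-\kappa\}$. If $m$ exceeds a suitable constant, then $\omega_1/N=O(1/m)$ and
\begin{equation}\label{fl1}
\log(-F_-/F_+)=N\omega+\omega_1/N+O(m^{-3}).
\end{equation}
If $N\kappa$ stays in a compact subset of $(0,\infty)$, then
\begin{equation}\label{fl2}
\log(-F_-/F_+)=N\omega+\varepsilon(N\kappa)+o(1).
\end{equation}
The symmetric statement holds near $c_-$.
\end{lemma}

\begin{proof}
At $x_\pm$ we have $\Omega\asymp N|c-c_\pm|$ and $P\in i\mathbb R_+$, while $P'/P$ is real. By Lemma \ref{lem:wkb},
\[
\pm F_\pm=|w|^2\,\Im(w'/w)=N\exp\big(2\Re(NS+S_1/N)(x_\pm)\big)\big(1+O(\Omega^{-3})\big).
\]
This proves \eqref{fl1}.

Now let $N\kappa\to n\in(0,\infty)$, and put $x=x_++is\,(2N^2Q''(x_+))^{-1/4}$. Then \eqref{normal} converges to $W''=(s^2/4+n)W$, where the constant is identified from the definition of $\kappa$. For large $s$, $\Omega$ is at least a constant multiple of $s^2$. As in the previous proof, a multiple of $w$ converges to the parabolic cylinder function $W=U(n,s)\sim s^{-n-1/2}e^{-s^2/4}$. The ratio $F_+/(Ne^{2N\Re S(x_+)})$ is invariant under the rescaling, and tends to $-W(0)W'(0)/C^2$, where $C$ is defined by
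\[
W\sim C\,(s^2/4+n)^{-1/4}\exp\Big(-\int_0^s\sqrt{s'^2/4+n}\;ds'\Big),\qquad s\to\infty .
\]
The integral equals $s^2/4+n/2+n\log(s/\sqrt n)+o(1)$, so $C^2=\frac12n^{-n}e^n$. By \cite[\S12.2]{DLMF} and the duplication formula, $-W(0)W'(0)=\sqrt{\pi/2}\,/\Gamma(n+\frac12)$. The limit is thus $e^{-\varepsilon(n)}$. The estimate for $F_-$ is unchanged, and \eqref{fl2} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Both sides of \eqref{ph2} are continuous in $c$. So \eqref{ph2} holds on all of $(c_-,c_+)$ with a single branch of $\arg J$. By Lemma \ref{lem:exact}, at each $c_j$ the number $N\kappa+\delta(N\omega)+\frac12$ is within $o(1)$ of an integer, and different $c_j$ give different integers. These integers lie in $\{1,\dots,N\}$, because $0<\kappa<1$, $\delta$ is bounded, and $\delta(N\omega)=o(1)$ when $\kappa$ is near $0$ or $1$. As there are $N$ values $c_j$, we can number them so that
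\begin{equation}\label{label}
n_j+\delta(v_j)=j-\tfrac12+o(1),\qquad n_j=N\kappa(c_j),\quad v_j=N\omega(c_j)=L(n_j).
\end{equation}

Put $m_j=\min\{n_j,N-n_j\}$, so that $m_j\ge\frac12-o(1)$. Lemmas \ref{lem:exact} and \ref{lem:flux} give $\ell_j=v_j+O(1/m_j)$. If $|v_j|/N$ is small, then $m_j\asymp N$, and Lemma \ref{lem:eq}(iii) gives $n_N(\ell_j)-n_j=O(\log N/N)$. Otherwise $h\asymp1+\log(N/m_j)$, and $n_N(\ell_j)-n_j=O(1/\log N)$. Together with \eqref{label}, this proves (a).

For fixed $j$, \eqref{ph1} gives $n_j=j-\frac12+O(1/N)$. Then (b) follows from \eqref{e3} and \eqref{fl2}.

For (c), consider $0<n<N\kappa_0$ and put $\lambda=\min\{n,L/h\}$. By Lemma \ref{lem:eq}(iii) and (iv), the derivatives of order $i=1,2$ of $h$ and of $\log D$ with respect to $n$ are $O(\lambda^{-i})$. In the range of (c), $\lambda$ is large, so $h$, $L$ and $\lambda$ change by bounded factors on intervals of bounded length. By \eqref{ph1} and \eqref{fl1},
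\[
n_j=j-\tfrac12-\frac{\kappa_1}N+O(v_j^{-3}),\qquad \ell_j=L(n_j)+\frac{\omega_1}N+O(j^{-3}),
\]
with $\kappa_1/N=O(1/v_j)$. Taylor's formula gives
\[
\ell_j=L(j-\tfrac12)+\frac{\omega_1+h\kappa_1}{N}\Big|_{c=c_j}+O\big(j^{-3}+hv_j^{-3}+\lambda^{-1}v_j^{-2}\big).
\]
Since $h=-\omega'/\kappa'$, Lemma \ref{lem:bil} identifies the second term as $-\frac1{24}(\log D)'(n_j)$, the derivative being in $n$. Up to $O(\lambda^{-2})$, this equals $-\frac1{24}[\log D]_{j-1}^j$. By the midpoint rule,
\[
L(j-\tfrac12)=\int_{j-1}^jL\,dn+\tfrac1{24}[h]_{j-1}^j+O(\lambda^{-2}).
\]
All the errors are $O(j^{-2}+hv_j^{-2})$. To see this, note that either $h$ is bounded and $j\asymp N$, or else $v_j\asymp N$ and $\lambda\asymp j$. Finally $h\,dn=-dL$, so the errors sum to $O(1/k+1/L(k'))$. \qed

\section{Proof of Theorem \ref{Th2}}

Here $t=0$. We normalize the GOE so that its eigenvalue density is proportional to $\prod_{i<j}|x_i-x_j|\prod_je^{-Nx_j^2/2}$; the index does not depend on the scale. We use two published results.

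The first is the expansion of Borot and Guionnet with fixed filling fractions \cite{BG}. Let the potential be analytic and confining on a union of disjoint closed intervals, each containing a prescribed number of particles. Suppose that the equilibrium measure has one band in each interval, with a density that is positive inside and has exponent $\frac12$ at soft edges and $-\frac12$ at hard edges. Suppose also that the effective potential is strictly larger off the bands. Then, for $\beta=1$, the partition function including the multinomial factor equals
\[
N^{N/2+\varkappa}\exp\big(N^2\mathsf F_2+N\mathsf F_1+\mathsf F_0+O(1/N)\big).
\]
Here $\varkappa$ is a constant, and the $\mathsf F_i$ are smooth in the filling fractions, locally uniformly.

The second is the pair of identities of Forrester and Rains \cite{FR}. Superpose independent GOE spectra of sizes $N$ and $N+1$, with the same weight. The even-numbered points form a GUE spectrum of size $N$. Likewise, the even-numbered points of a GOE spectrum of size $2N+1$ form a GSE spectrum of size $N$. Hence, with $b=p_N^{(1)}*p_{N+1}^{(1)}$,
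\begin{equation}\label{dec}
p_N(k)=b(2k)+b(2k+1),\qquad p_N^{(4)}(k)=p^{(1)}_{2N+1}(2k)+p^{(1)}_{2N+1}(2k+1).
\end{equation}

Fix $\kappa_*\in(0,\frac12)$, let $k/N$ be near $\kappa_*$, and let $a>0$ be smaller than the corresponding values of $e_2$. By the proof of Lemma \ref{lem:eq}(i), the first result applies to $(-\infty,0]\cup[a,\infty)$, with $k$ particles in the second interval.

Excluding $(0,a)$ changes $p^{(1)}_N(k)$ by an exponentially small fraction, by the usual argument for outliers. Indeed, by \cite{BAG}, given $\cN_0=k$ the empirical measure lies in any fixed neighbourhood of $\rho$, outside an event whose probability is exponentially small in $N^2$. Condition further on all eigenvalues except one positive eigenvalue. Upper semicontinuity of the logarithm bounds its unnormalized density on $(0,a)$ by $\exp(-\frac N2(\min_{[0,a]}U-o(1)))$. Jensen's inequality on the right band bounds the normalization below by $\exp(-\frac N2(U(x_+)+o(1)))$. Finally, $\min_{[0,a]}U>U(x_+)$.

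We now divide by the GOE partition function and re-expand in $\hat k=k-\frac12$ and $\hat N=N-\frac12$. With $\mathcal F(k,N)=N^2\Phi(k/N)$, we obtain
\begin{equation}\label{ansatz}
\log p_N^{(1)}(k)=-\tfrac12\mathcal F(\hat k,\hat N)+\hat Nf_1(\hat k/\hat N)+\alpha\log N+f_0(\hat k/\hat N)+o(1)
\end{equation}
near $\kappa_*$, for some smooth functions $f_1,f_0$ and a constant $\alpha$.

In the convolution $b(2k+1)$, the two factors have $(\hat k,\hat N)=(k\pm d,N\pm\frac12)$ with $d\in\mathbb Z+\frac12$. Since $\Phi$ is strictly convex, the terms with $|d|$ of order $N$ are negligible by \cite{BAG}, and \eqref{ansatz} gives a Gaussian bound in $d$ for the others. At $\kappa=k/N$, the Hessian form of $\mathcal F$ on the vector $(d,\frac12)$ equals
\[
\Phi''\,(d-\kappa/2)^2+\Phi'\,(d-\kappa/2)+\Phi/2 .
\]
Dominated convergence now gives
\[
b(2k+1)\sim\Theta(\kappa)\,N^{2\alpha}\exp\big(-N^2\Phi(\kappa)+2Nf_1(\kappa)+2f_0(\kappa)\big).
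\]
The same computation shows that $b(2k)/b(2k+1)$ is exponentially small, because $\Phi'(\kappa)<0$. Comparing \eqref{dec} with \eqref{generic} at rational $\kappa$ yields $f_1=0$, $\alpha=-\frac1{12}$ and $e^{2f_0}=B/\Theta$. This proves the claim for the GOE. In the second identity of \eqref{dec} the first term is again exponentially smaller than the second, which proves the claim for the GSE. \qed

\appendix
\section{Two explicit evaluations}

\begin{lemma}\label{lem:barnes}
For real $v=2\pi\nu$, we have $\int_0^v(\gamma*f')(u)\,du=-\log|G(1+i\nu)|^2$.
\end{lemma}

\begin{proof}
Both sides are even in $v$ and vanish at $0$, so it suffices to compare second derivatives. Let $\psi=\Gamma'/\Gamma$. Then $\gamma'(v)=\Re\psi(\frac12+i\nu)/(2\pi^2)$, and $(\log G)''(1+z)=\psi(1+z)+z\psi'(1+z)-1$. Gauss's integral for $\psi$ and an integration by parts give
\begin{align*}
\psi(\tfrac12+i\nu)&=\int_0^\infty\Big(\frac{e^{-s}}s-\frac{e^{-i\nu s}}{2\sinh(s/2)}\Big)ds,\\
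(\log G)''(1+i\nu)&=\int_0^\infty\Big(\frac{e^{-s}}s-\frac{s\,e^{-i\nu s}}{4\sinh^2(s/2)}\Big)ds .
\end{align*}
Convolution with $f'$ in the variable $v$ multiplies $e^{-i\nu s}$ by $(s/2)/\sinh(s/2)$. It therefore turns the first integral into the second.
\end{proof}

\begin{lemma}\label{lem:bil}
For $0<c<c_+$, with primes denoting derivatives in $c$,
\[
\omega_1\kappa'-\kappa_1\omega'=-\frac{D'}{24D}.
\]
\end{lemma}

\begin{proof}
Write $z=x-t$; in this proof, primes on $Q$, $R$ and $Y^2$ denote derivatives in $x$. By \eqref{q1},
\[
q_1-\frac5{48}\Big(\frac{Q'}{q^3}\Big)'=\frac{Q''}{48q^3}-\frac1{8z^2q}=\frac{\mathsf g}{Y},\qquad
\mathsf g=\frac{z^2+c/z}{24R}-\frac1{8z}.
\]
Consider the elliptic curve $Y^2=zR$. Let $\mathsf a$ be a cycle around the right band and $\mathsf b$ a cycle around the gap. Up to orientation, $2\pi i\kappa'$ and $\omega'$ are the $\mathsf a$- and $\mathsf b$-periods of the holomorphic differential $dx/(2Y)$. The numbers $2\pi i\kappa_1$ and $\omega_1$ are the corresponding periods of $\mathsf g\,dx/Y$, which has no residues and has double poles only at the four branch points. In the local coordinate $(x-e)^{1/2}$ at each branch point $e$, Riemann's bilinear relation gives
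\[
\omega_1\kappa'-\kappa_1\omega'=\pm2\sum_{e\in\{t,e_1,e_2,e_3\}}\frac{\operatorname{Res}_{x=e}\mathsf g}{(Y^2)'(e)},
\]
with a sign that does not depend on $c$.

The point $t$ contributes $-1/(12c)$ to the sum. At a zero of $R$ we have $z^2+c/z=zR''/2-R'$, so its contribution is $R''/(48R'^2)-1/(24zR')$. Now $\sum_i1/(zR')(e_i)=-1/c$. Also, since $\partial_ce_i=-1/R'(e_i)$,
\[
\sum_i\frac{R''(e_i)}{R'(e_i)^2}=-\partial_c\log\prod_i|R'(e_i)|=-\partial_c\log\frac{D}{c^2}.
\]
The whole sum is therefore $-D'/(48D)$.

To fix the sign, let $N\to\infty$ with $N\kappa=n$ large and fixed. Comparing \eqref{fl1} and \eqref{fl2} gives $\omega_1/N=-1/(24n)+O(n^{-3})+o(1)$, while $\kappa_1\omega'=O(\log N)$. So the left-hand side of the identity is positive near $c_+$, as is $-D'/D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ake} {\sc G. Akemann.} Higher genus correlators for the Hermitian matrix model with multiple cuts. {\it Nucl. Phys. B 482 (1996), 403--430.}

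\bibitem{BAG} {\sc G. Ben Arous, A. Guionnet.} Large deviations for Wigner's law and Voiculescu's non-commutative entropy. {\it Probab. Theory Related Fields 108 (1997), 517--542.}

\bibitem{Ben} {\sc E. A. Bender.} Central and local limit theorems applied to asymptotic enumeration. {\it J. Combin. Theory Ser. A 15 (1973), 91--111.}

\bibitem{BI} {\sc P. M. Bleher, A. R. Its.} Asymptotics of the partition function of a random matrix model. {\it Ann. Inst. Fourier 55 (2005), 1943--2000.}

\bibitem{BEMN} {\sc G. Borot, B. Eynard, S. N. Majumdar, C. Nadal.} Large deviations of the maximal eigenvalue of random matrices. {\it J. Stat. Mech. (2011), P11024.}

\bibitem{BG} {\sc G. Borot, A. Guionnet.} Asymptotic expansion of matrix models in the multi-cut regime. {\it Forum Math. Sigma 12 (2024), e13.}

\bibitem{BDIK} {\sc T. Bothner, P. Deift, A. Its, I. Krasovsky.} On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I. {\it Comm. Math. Phys. 337 (2015), 1397--1463.}

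\bibitem{CGG} {\sc A. Cavagna, J. P. Garrahan, I. Giardina.} Index distribution of random matrices with an application to disordered systems. {\it Phys. Rev. B 61 (2000), 3960.}

\bibitem{CD} {\sc C. Charlier, A. Dea\~no.} Asymptotics for Hankel determinants associated to a Hermite weight with a varying discontinuity. {\it SIGMA 14 (2018), 018.}

\bibitem{CMNN} {\sc R. Chhaibi, P.-L. M\'eliot, J. Najnudel, A. Nikeghbali.} Fisher--Hartwig asymptotics and critical moments for the circular beta ensemble. {\it arXiv:2611.02205.}

\bibitem{dCM} {\sc J. des Cloizeaux, M. L. Mehta.} Asymptotic behavior of spacing distributions for the eigenvalues of random matrices. {\it J. Math. Phys. 14 (1973), 1648--1650.}

\bibitem{DM} {\sc D. S. Dean, S. N. Majumdar.} Extreme value statistics of eigenvalues of Gaussian random matrices. {\it Phys. Rev. E 77 (2008), 041108.}

\bibitem{DS} {\sc A. Dea\~no, N. J. Simm.} On the probability of positive-definiteness in the gGUE via semi-classical Laguerre polynomials. {\it J. Approx. Theory 220 (2017), 44--59.}

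\bibitem{Dys} {\sc F. J. Dyson.} The Coulomb fluid and the fifth Painlev\'e transcendent. {\it In Chen Ning Yang, International Press, 1995, 131--146.}

\bibitem{FL} {\sc P. J. Forrester, J. L. Lebowitz.} Local central limit theorem for determinantal point processes. {\it J. Stat. Phys. 157 (2014), 60--69.}

\bibitem{FR} {\sc P. J. Forrester, E. M. Rains.} Interrelationships between orthogonal, unitary and symplectic matrix ensembles. {\it MSRI Publ. 40 (2001), 171--207.}

\bibitem{Gru} {\sc F. A. Gr\"unbaum.} A new property of reproducing kernels for classical orthogonal polynomials. {\it J. Math. Anal. Appl. 95 (1983), 491--500.}

\bibitem{Gus} {\sc J. Gustavsson.} Gaussian fluctuations of eigenvalues in the GUE. {\it Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 151--178.}

\bibitem{IK} {\sc A. Its, I. Krasovsky.} Hankel determinant and orthogonal polynomials for the Gaussian weight with a jump. {\it Contemp. Math. 458 (2008), 215--247.}

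\bibitem{MNSV} {\sc S. N. Majumdar, C. Nadal, A. Scardicchio, P. Vivo.} Index distribution of Gaussian random matrices. {\it Phys. Rev. Lett. 103 (2009), 220603.}

\bibitem{DLMF} {\sc F. W. J. Olver, D. W. Lozier, R. F. Boisvert, C. W. Clark, eds.} NIST Handbook of Mathematical Functions. {\it Cambridge University Press, 2010.}

\bibitem{PC} {\sc I. P\'erez Castillo.} Spectral order statistics of Gaussian random matrices: large deviations for trapped fermions and associated phase transitions. {\it Phys. Rev. E 90 (2014), 040102.}

\bibitem{Sle} {\sc D. Slepian.} Some asymptotic expansions for prolate spheroidal wave functions. {\it J. Math. and Phys. 44 (1965), 99--140.}

\bibitem{Was} {\sc W. Wasow.} Asymptotic Expansions for Ordinary Differential Equations. {\it Interscience, 1965.}

\end{thebibliography}

\end{document}
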